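\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\tilde{O}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\epsilon}
\newcommand{\capcolor}{\textsc{Cap-Color}}

\title{Coloring $k$-colorable graphs using random caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of two known coloring results:
\begin{itemize}
\item The theorem of Halperin, Nathaniel and Zwick that
  $\Ot(n^{\alpha_k})$ colors suffice to color a $k$-colorable graph in
  polynomial time, where $\alpha_3=3/14$, $\alpha_4=7/19$,
  $\alpha_5=97/207$, \ldots
\item The stronger bound of $n^{(k-2)/(k+2)+o(1)}$ colors, due to
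  Deguchi, Kawarabayashi, Yoneda and Yoneda. We obtain it in the form
  $O(n^{(k-2)/(k+2)}\log^3 n)$.
\end{itemize}
The algorithm solves one semidefinite program, draws random caps, and
colors greedily. The analysis examines the neighbors of one vertex,
which is chosen by the pigeonhole principle. It consists of a
reflection, a union bound, and one application of Ehrhard's
inequality. A proof of the required case of that inequality is included.
\end{abstract}

\section{Introduction}

\begin{table}[t]
\renewcommand{\arraystretch}{2.1}
\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c||}\hline\hline
{\bf Exponent} & $k=3$ & $k=4$ & $k=5$ & $k=6$ & $k=7$ & $k=8$\\
\hline\hline
$1-3/(k+1)$ \cite{KMS98} & $\dfrac14$ & $\dfrac25$ & $\dfrac12$ &
 $\dfrac47$ & $\dfrac58$ & $\dfrac23$\\[4pt] \hline
$\alpha_k$ \cite{HNZ01} & $\dfrac3{14}$ & $\dfrac7{19}$ &
 $\dfrac{97}{207}$ & $\dfrac{43}{79}$ & $\dfrac{1391}{2315}$ &
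 $\dfrac{175}{271}$\\[4pt] \hline
$\gamma_k$ (\cite{DKYY26} and here) & $\dfrac15$ & $\dfrac13$ &
 $\dfrac37$ & $\dfrac12$ & $\dfrac59$ & $\dfrac35$\\[4pt] \hline
\end{tabular}
\end{center}
\caption{\label{T-exponents} Exponents of $n$ in the number of colors.
The value $\alpha_3$ comes from \cite{BK97}.}
\end{table}

Unless $P=NP$, even four colors are too few to color every
3-colorable graph in polynomial time (Khanna, Linial and Safra
\cite{KLS00}), and all known polynomial time algorithms use a number
of colors that grows as a power of the number $n$ of vertices. The
first such algorithms, by Wigderson \cite{Wig83} and by Blum
\cite{Blu94}, were combinatorial. Karger, Motwani and Sudan
\cite{KMS98} brought in semidefinite programming and colored
$k$-colorable graphs with $\Ot(n^{1-3/(k+1)})$ colors. (Here $k$ is
fixed, and $\Ot$ hides powers of $\log n$.) For $k=3$, Blum and Karger
\cite{BK97} lowered the exponent to $3/14$. The main theorem of
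Halperin, Nathaniel and Zwick \cite[Theorem~5.1]{HNZ01} gives
$\Ot(n^{\alpha_k})$ colors for every $k\ge 2$, where
\begin{equation}\label{E-alpha}
\alpha_2=0,\qquad \alpha_3=\frac{3}{14},\qquad
\alpha_k=1-\frac{6}{k+4+3(1-\frac2k)\frac{1}{1-\alpha_{k-2}}}
\quad\mbox{for $k\ge4$}.
\end{equation}
Its proof recurses on common neighborhoods and merges vertices. It
relies on the algorithms of \cite{KMS98} and \cite{BK97}, on Blum's
theorem about second neighborhoods, and on an extension of the
independent set algorithm of Alon and Kahale \cite{AK98}.

Most later work concerns $k=3$; see \cite{ACC06,KTY24,BHL26,MM26}.
Recently, however, Deguchi, Kawarabayashi, Yoneda and Yoneda
\cite[Section~1.4]{DKYY26} obtained, among other results, a randomized
algorithm that uses $n^{\gamma_k+o(1)}$ colors for every $k$, where
$$\gamma_k=\frac{k-2}{k+2}\;.$$
As $\gamma_k<\alpha_k$ for $k\ge3$ (see Table~\ref{T-exponents}), this
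is a second proof of the theorem of \cite{HNZ01}. Their algorithm
builds a nested sequence of nearly $\log n$ vertex sets by sampling
local maxima of Gaussian projections. If it fails, then a
\emph{Gaussian cover} is lifted through ever more distant
neighborhoods of a root vertex, with Ehrhard's inequality controlling
each step, until a contradiction is reached.

We show that the exponent $\gamma_k$ can be reached in one step. Given
a vector coloring, some vertex has the largest Gaussian projection,
\emph{in absolute value}, with probability at least $1/n$. Its
neighbors point away from it, so the demanding part of this event is
that none of their projections is too \emph{negative}. A reflection
turns this into the statement that none of them is too
\emph{positive}, with much room to spare. Convexity then lets us trade
the spare room for probability, raising $1/n$ to about
$n^{-\gamma_k}$. Greedy coloring does the rest. There is no recursion
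on $k$ and no distinction between high and low degrees, and $k=3$
needs no separate treatment.

Several of the ingredients are borrowed. The exponent $\gamma_k$ is
that of \cite{DKYY26}, and rounding by caps is from \cite{KMS98}. A
change of sign in the Gaussian vector appears in the composition of
covers \cite{ACC06,BHL26}. Ehrhard's inequality is played against a
union bound over the neighbors of a vertex both by Makarychev and
Makarychev \cite{MM26} and in \cite{DKYY26}. What is new, as far as we
know, is the extremal choice of the vertex, which removes the need for
covers and their lifting.

Section~\ref{S-KMS} chooses the vertex and performs the reflection.
Section~\ref{S-Ehrhard} contains the convexity argument.
Section~\ref{S-alg} gives the algorithm and deduces the theorem of
\cite{HNZ01}, and Section~\ref{S-concl} closes with a few remarks.
Appendix~\ref{A-Ehrhard} proves the case of Ehrhard's inequality that
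we use, so the only result taken on trust is that vector colorings can
be computed. Like the algorithm of \cite{HNZ01}, ours is randomized
and can be derandomized; this is done in Appendix~\ref{A-det}.

\section{The vector colorings of Karger, Motwani and Sudan}
\label{S-KMS}

\begin{definition}[\cite{KMS98}]
  Let $k>2$ be real. A \emph{vector $k$-coloring} of $G=(V,E)$ assigns
  a unit vector $v_i\in\reals^d$ to each $i\in V$, so that
  $v_i\cdot v_j\le-\frac1{k-1}$ whenever $i$ and $j$ are adjacent.
\end{definition}

A $k$-colorable graph has a vector $k$-coloring: send the color
classes to the vertices of a regular simplex. If a vector $k$-coloring
exists, then semidefinite programming finds a vector
$(k+\eps)$-coloring in time polynomial in $n$ and $\log(1/\eps)$
\cite{KMS98}.

Fix a vector $k$-coloring of a graph on $n\ge2$ vertices. Throughout,
$r$ is a standard normal vector in $\reals^d$, and
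$$b=\sqrt{\frac{k-2}{k}}\;,\qquad M=\sqrt{2\ln (3n)}\;.$$

\begin{lemma}\label{L-vertex}
  Every nonempty $U\subseteq V$ contains a vertex $i$ with the
  following property. There is a nonempty list of at most $n$ vectors
  $u_j$, orthogonal to $v_i$ and of length at most $1$, such that
  $X=r\cdot v_i$ and $h=\max_j r\cdot u_j$ satisfy:
  \begin{itemize}
  \item[(i)] $\Pr[h\le bX]\ge\frac1{2n}$.
  \item[(ii)] If $X\ge t\ge0$ and $h\le t/b$, then $r\cdot v_j\le t$
    for every neighbor $j$ of $i$ in $U$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $A_i=\{x\in\reals^d : |x\cdot v_j|\le x\cdot v_i \mbox{ for all }
  j\in U\}$. The sets $A_i$ and $-A_i$, for $i\in U$, cover
  $\reals^d$. We can therefore choose $i\in U$ with
  $\Pr[r\in A_i]\ge\frac1{2n}$. If $i$ has no neighbor in $U$, the list
  consisting of the zero vector will do. Otherwise, let
  $\rho=\frac1{k-1}$, and for each neighbor $j$ of $i$ in $U$ write
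  $$v_j=(v_i\cdot v_j)\,v_i+\sqrt{1-\rho^2}\,u_j\;.$$
  Then $u_j$ is orthogonal to $v_i$. As $v_i\cdot v_j\le-\rho$, we have
  $\|u_j\|\le1$ and
  \begin{equation}\label{E-neighbor}
    r\cdot v_j\;\le\;-\rho X+\sqrt{1-\rho^2}\;r\cdot u_j
    \qquad\mbox{whenever $X\ge0$}.
  \end{equation}
  Note that $\sqrt{1-\rho^2}=(1+\rho)b=(1-\rho)/b$. Under the
  assumptions of (ii), the right hand side of (\ref{E-neighbor}) is
  thus at most $-\rho t+(1+\rho)t=t$.

  For (i), suppose that $r\in A_i$. Then $X\ge0$ and
  $r\cdot v_j\ge-X$, so (\ref{E-neighbor}) gives $-r\cdot u_j\le bX$
  for every $j$. The orthogonal map $r\mapsto 2(r\cdot v_i)v_i-r$
  preserves the distribution of $r$, fixes $X$, and negates every
  $r\cdot u_j$. Hence
  \[\Pr[h\le bX]\;=\;\Pr[\,\max_j(-r\cdot u_j)\le bX\,]\;\ge\;
  \Pr[r\in A_i]\;\ge\;\frac1{2n}\;.\qedhere\]
\end{proof}

Since the $u_j$ are orthogonal to $v_i$, the variables $X$ and $h$ are
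independent. The spare room mentioned in the introduction is the gap
between the factor $b<1$ in (i) and the factor $1/b$ in (ii).

\section{Ehrhard's inequality and a consequence}
\label{S-Ehrhard}

Let $Z$ be a standard normal variable and let $N(x)=\Pr[Z\ge x]$. We
have
$$N(x)\,\ee^{x^2/2}=\frac1{\sqrt{2\pi}}\int_0^\infty
\ee^{-xy-y^2/2}\,dy\;,$$
which is a decreasing function of $x$. Integrating over
$[0,\frac1{2M}]$ only, we also get
\begin{equation}\label{E-tail}
N(x)\;\ge\;\frac{\ee^{-x^2/2}}{16M}\qquad\mbox{for $0\le x\le 2M$}.
\end{equation}

The following is a well known special case of the Gaussian
Brunn--Minkowski inequality of Ehrhard (see also
\cite[Section~2]{Val17}). It is proved in Appendix~\ref{A-Ehrhard}.

\begin{theorem}[\cite{Ehr83}]\label{T-Ehrhard}
  For any $u_1,\ldots,u_m\in\reals^d$ there is a nondecreasing convex
  function $g:\reals\to\reals$ such that $\max_j r\cdot u_j$ and $g(Z)$
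  have the same distribution.
\end{theorem}

\begin{lemma}\label{L-trade}
  Let $h$ be as in Lemma~\ref{L-vertex}. There are $s,t\ge0$ such that
  $$s^2+t^2\le\gamma_kM^2\qquad\mbox{and}\qquad
  \Pr[h\le t/b]\ge N(s)\;.$$
\end{lemma}

\begin{proof}
  Take $g$ from Theorem~\ref{T-Ehrhard}, and take $Z$ independent of
  $X$. We bound $g$ at two points and interpolate between them.

  We have $\Pr[g(Z)\le bX]\ge\frac1{2n}$, whereas
  $\Pr[Z^2+X^2>M^2]=\ee^{-M^2/2}=\frac1{3n}$. So some point $(z,x)$
  satisfies both $g(z)\le bx$ and $z^2+x^2\le M^2$. Let $a=|z|$. As $g$
  is nondecreasing,
  $$g(-a)\;\le\;b\sqrt{M^2-a^2}\;.$$
  Next, by the union bound and the monotonicity of
  $N(x)\ee^{x^2/2}$,
  $$\Pr\bigl[h>\sqrt{M^2+a^2}\,\bigr]\;\le\;
  nN\bigl(\sqrt{M^2+a^2}\,\bigr)\;\le\;n\,\ee^{-M^2/2}N(a)\;<\;N(a)\;.$$
  Since $\Pr[h\ge g(a)]\ge N(a)$, it follows that
  $$g(a)\;\le\;\sqrt{M^2+a^2}\;.$$

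  Let $p=\frac k{k+2}$ and $q=\frac2{k+2}$, so that $p+q=1$ and
  $p-q=pb^2=\gamma_k$. Put
  $$s=\gamma_ka\;,\qquad
  t=b\left(pb\sqrt{M^2-a^2}+q\sqrt{M^2+a^2}\right).$$
  By convexity, $g(-s)\le p\,g(-a)+q\,g(a)\le t/b$. Thus
  $\Pr[h\le t/b]\ge\Pr[Z\le-s]=N(s)$. Finally, by the Cauchy--Schwarz
  inequality,
  \[t^2\le b^2(pb^2+q)\bigl(p(M^2-a^2)+q(M^2+a^2)\bigr)
  =b^2p\,(M^2-\gamma_ka^2)=\gamma_kM^2-s^2.\qedhere\]
\end{proof}

\section{The coloring algorithm}
\label{S-alg}

A \emph{random cap} is the set $C=\{j\in V: r\cdot v_j\ge c\}$, where
$c$ is uniform in $[0,2M]$ and independent of $r$. We say that $C$
\emph{isolates $i$ in $U$} if it contains $i$ but none of the
neighbors of $i$ in $U$. Let
$$\theta=10^{-4}M^{-4}n^{-\gamma_k}\;.$$

\begin{lemma}\label{L-isolate}
  Every nonempty $U\subseteq V$ contains a vertex that a random cap
  isolates in $U$ with probability at least $\theta$.
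\end{lemma}

\begin{proof}
  Take $i$ from Lemma~\ref{L-vertex}, and $s,t\in[0,M]$ from
  Lemma~\ref{L-trade}. By Lemma~\ref{L-vertex}(ii) and the independence
  of $X$ and $h$, for every fixed $c>t$,
  \begin{equation}\label{E-gap}
    \Pr[\,r\cdot v_i\ge c,\mbox{ and }r\cdot v_j\le t
    \mbox{ for all neighbors $j$ of $i$ in $U$}\,]\;\ge\;N(c)N(s)\;.
  \end{equation}
  On this event the cap isolates $i$ in $U$. With probability
  $\frac1{2M^2}$ we have $t<c\le t+\frac1M$, and then $c^2\le t^2+3$.
  By (\ref{E-tail}), the probability of isolation is at least
  \[\frac1{2M^2}\cdot\frac{\ee^{-(s^2+t^2+3)/2}}{(16M)^2}\;\ge\;
  \frac{\ee^{-3/2}\,(3n)^{-\gamma_k}}{512\,M^4}\;\ge\;\theta\;.\qedhere\]
\end{proof}

\noindent\hrulefill

\noindent{\bf Algorithm \capcolor:}\\[5pt]
{\bf Input:} A graph $G=(V,E)$ with a vector $k$-coloring.\\
{\bf Output:} A proper coloring of $G$ with at most
$m=\lceil\theta^{-1}\ln(2n)\rceil$ colors.

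\begin{enumerate}
\item Draw independent random caps $C_1,\ldots,C_m$, and let $U=V$.
\item As long as some cap $C_\ell$ isolates some vertex $i\in U$ in
  $U$, give $i$ the color $\ell$ and delete it from~$U$.
\item If $U$ is empty, output the coloring. Otherwise, start again.
\end{enumerate}
\vspace*{-7pt}
\noindent\hrulefill

\begin{theorem}\label{T-vector}
  Given a vector $k$-coloring of an $n$-vertex graph, where $k>2$ is
  real, \capcolor\ finds a proper coloring with
  $O(n^{\gamma_k}\log^3n)$ colors in expected polynomial time. The
  implied constant is absolute.
\end{theorem}

\begin{proof}
  When $i$ receives the color $\ell$, none of its uncolored neighbors
  lies in $C_\ell$, so none of them can receive $\ell$ later. The
  coloring is therefore proper.

  Apply Lemma~\ref{L-isolate} to $V$, remove the vertex that it
  provides, and repeat. This numbers the vertices $1,\ldots,n$ so that
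  a random cap isolates $i$ in $\{i,\ldots,n\}$ with probability at
  least $\theta$. The numbering does not depend on the caps drawn, and
  the algorithm need not know it. With probability at least
  $1-n(1-\theta)^m\ge\frac12$, every $i$ is isolated in
  $\{i,\ldots,n\}$ by one of $C_1,\ldots,C_m$. In that case the lowest
  numbered vertex of $U$ is always eligible in step~2, and so $U$ is
  emptied. The expected number of attempts is thus at most two.
\end{proof}

The algorithm was described in terms of exact real numbers. As $c$ is
uniform, errors of at most $\eta$ in $c$ and in the products
$r\cdot v_j$ alter a cap with probability $O(n\eta)$, so inverse
polynomial accuracy is enough. We can now deduce the theorem of
Halperin, Nathaniel and Zwick.

\begin{theorem}\label{T-main}
  For every integer $k\ge2$ there is a randomized polynomial time
  algorithm that colors any $k$-colorable $n$-vertex graph with
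  $O(n^{\gamma_k}\log^3n)$ colors. Moreover $\gamma_2=\alpha_2$, and
  $\gamma_k<\alpha_k$ for $k\ge3$. In particular, the algorithm uses
  $\Ot(n^{\alpha_k})$ colors.
\end{theorem}

\begin{proof}
  For $k=2$, use breadth first search. For $k\ge3$, compute a vector
  $(k+\frac1n)$-coloring and run \capcolor. As
  $\gamma_{k+1/n}\le\gamma_k+\frac1n$ and $n^{1/n}\le2$,
  Theorem~\ref{T-vector} gives the stated number of colors. If we stop
  after $n$ attempts, the probability of failure is at most $2^{-n}$.

  To compare the exponents, let $a_k=1/(1-\alpha_k)$ and note that
  $1/(1-\gamma_k)=\frac{k+2}4$. We have $a_2=1$ and
  $a_3=\frac{14}{11}>\frac54$. For $k\ge4$, (\ref{E-alpha}) and the
  induction hypothesis $a_{k-2}\ge\frac k4$ give
  \[a_k\;=\;\frac{k+4}6+\frac{k-2}{2k}\,a_{k-2}\;\ge\;
  \frac{k+4}6+\frac{k-2}8\;=\;\frac{k+2}4+\frac{k-2}{24}\;>\;
  \frac{k+2}4\;.\qedhere\]
\end{proof}

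\section{Concluding remarks}
\label{S-concl}

The exponent $\gamma_k$ is not the best one known. Deguchi
\emph{et al.}\ \cite{DKYY26} also prove a bound that depends on the
maximum degree, and they reduce the exponent further by recursing on
neighborhoods. With additional tools they reach $O(n^{0.1537})$ colors
for $k=3$. We have not reproved these results, nor the separate bound
of \cite{HNZ01} for graphs of small maximum degree.

Our proof uses nothing about the graph except its vector coloring.
Feige, Langberg and Schechtman \cite{FLS04} constructed vector
3-colorable graphs that need $n^{0.157}$ colors, which limits every
such argument. Can a more careful analysis of a single vertex close
the gap between $1/5$ and their exponent?

\appendix

\section{Proof of Theorem~\ref{T-Ehrhard}}
\label{A-Ehrhard}

We follow the heat flow method of Borell \cite{Bor03}. Let $\Phi=1-N$
be the normal distribution function.

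\begin{claim}\label{C-heat}
  If $f:\reals^d\to\reals$ is concave and $L$-Lipschitz, then
  $w(\tau,x)=\Phi^{-1}\bigl(E[\Phi(f(x+\sqrt\tau\,r))]\bigr)$ is
  concave in $x$ for every $\tau\in[0,1]$.
\end{claim}

\begin{proof}
  The function $w$ is continuous, and it is smooth for $\tau>0$. The
  heat equation for $\Phi(w)$ reads
  $$2\,\partial_\tau w=\Delta w-w\,\|\nabla w\|^2\;.$$
  For $a\ge0$ the map $p\mapsto\Phi(\Phi^{-1}(p)+a)$ is concave, as
  its derivative $\ee^{-a\Phi^{-1}(p)-a^2/2}$ is nonincreasing.
  Jensen's inequality, with $a=L\|x-x'\|$, thus gives
  $w(\tau,x')\le w(\tau,x)+L\|x-x'\|$. Hence $\|\nabla w\|\le L$, and
  $|w(\tau,x)|\le B(1+\|x\|)$ on $[0,1]\times\reals^d$ for some
  constant $B$.

  Write $w_0=w(\tau,x)$ and $w_\pm=w(\tau,x\pm y)$. Let $K=d+4LB+1$,
  let $\delta>0$, and put
  $$D=2w_0-w_+-w_-\;,\qquad
  P=\delta\,\ee^{K\tau}(1+\|x\|^2+\|y\|^2)\;.$$
  It is enough to show that $D+P\ge0$, as we may then let
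  $\delta\to0$. Suppose not. Since $D\ge-2L\|y\|$, the function $D+P$
  attains a negative minimum on $[0,1]\times\reals^d\times\reals^d$.
  At that point $D<0$, so $\tau>0$ by the concavity of $f$. There we
  have $\partial_\tau(D+P)\le0$ and
  $\Delta_xD\ge-\Delta_xP\ge-2dP$. The vanishing of the gradients in
  $x$ and $y$ gives
  $\nabla w_\pm=\nabla w_0+\delta\ee^{K\tau}(x\pm y)$, and therefore
  $$\sum_\pm|w_\pm|\cdot\bigl|\,\|\nabla w_\pm\|^2-\|\nabla w_0\|^2\bigr|
  \;\le\;2LB\,\delta\ee^{K\tau}\sum_\pm(1+\|x\pm y\|)\,\|x\pm y\|
  \;\le\;8LBP\;.$$
  It follows that
  $$2\,\partial_\tau D\;=\;\Delta_xD-D\,\|\nabla w_0\|^2+
  \sum_\pm w_\pm\bigl(\|\nabla w_\pm\|^2-\|\nabla w_0\|^2\bigr)
  \;\ge\;-(2d+8LB)P\;.$$
  As $\partial_\tau P=KP$, we get $\partial_\tau(D+P)\ge P>0$, a
  contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-Ehrhard}]
  Let $h=\max_jr\cdot u_j$ and
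  $g(z)=\min\{y:\Pr[h\le y]\ge\Phi(z)\}$. Then $g$ is nondecreasing
  and $g(Z)$ is distributed as $h$. Apply Claim~\ref{C-heat} in
  dimension $d+1$ to $f(x,y)=y-\frac1\eps\max_jx\cdot u_j$, and
  evaluate at $\tau=1$ and the point $(0,y/\eps)$. This shows that
  $\Phi^{-1}(F_\eps(y))$ is concave in $y$, where
  $$F_\eps(y)=\Pr[\,h+\sqrt2\,\eps Z\le y\,]$$
  and $Z$ is independent of $h$. As $\eps\to0$, $F_\eps(y)$ tends to a
  limit between $\Pr[h<y]$ and $\Pr[h\le y]$. If $y_1>g(z_1)$ and
  $y_2>g(z_2)$, then the limits at $y_1$ and $y_2$ are at least
  $\Phi(z_1)$ and $\Phi(z_2)$. By concavity,
  $\Pr[h\le\frac{y_1+y_2}2]\ge\Phi(\frac{z_1+z_2}2)$, that is,
  $g(\frac{z_1+z_2}2)\le\frac{y_1+y_2}2$. So $g$ is midpoint convex
  and, being monotone, convex.
\end{proof}

\section{A deterministic version}
\label{A-det}

It is remarked in \cite{HNZ01} that $\Ot(n^{\alpha_k})$ colors can
also be achieved without randomness. We show that the same holds here,
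by spending the gap between $\gamma_k$ and $\alpha_k$. Fix an integer
$k\ge3$ and let $\delta=(\alpha_k-\gamma_k)/13$. Implied constants may
now depend on $k$.

We use the deterministic Johnson--Lindenstrauss lemma of Engebretsen,
Indyk and O'Donnell \cite{EIO02}: for fixed $\eps>0$, any $n$ points
of a Euclidean space can be mapped, in deterministic polynomial time,
into dimension $O(\eps^{-2}\log n)$ so that all distances are
preserved up to a factor of $1\pm\eps$. Apply it to
$0,v_1,\ldots,v_n$ with a small enough constant $\eps$, and normalize.
This yields a vector $(k+\delta)$-coloring in dimension $d=O(M^2)$.

For this coloring and a nonempty set $U$, use (\ref{E-gap}) with
$c=t+4\delta M\le 2M$. Since $\gamma_{k+\delta}\le\gamma_k+\delta$, we
have $s^2+c^2\le(\gamma_k+13\delta)M^2=\alpha_kM^2$. By
(\ref{E-tail}), the event in (\ref{E-gap}) has probability at least
$(16M)^{-2}(3n)^{-\alpha_k}$. As $E[\ee^{\|r\|^2/4}]=2^{d/2}$, at least
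half of this amount remains if we also require $\|r\|\le R$, for a
suitable $R=O(M)$.

Tile $\reals^d$ by cubes of diameter $\delta M$. By comparing volumes,
only $\ee^{O(d)}=n^{O(1)}$ of them meet the ball of radius $R$. Form a
cap for each such cube and each multiple of $\delta M$ in $[0,2M]$,
with the center of the cube in place of $r$ and the multiple as the
threshold. Give this cap the Gaussian measure of the cube as its
weight. (This is a product of one-dimensional integrals, and it is
enough to compute it within a factor of two.) The total weight is
$O(1)$. If a cube contains a point of the event above, then its cap
with threshold in $(t+\delta M,t+2\delta M]$ isolates $i$ in $U$. Hence
every nonempty $U$ has a vertex that is isolated in $U$ by a fraction
$\theta'=\Omega(n^{-\alpha_k}/\log n)$ of the total weight.

There are only polynomially many caps, so we can find such a vertex,
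and thus compute a numbering as in the proof of
Theorem~\ref{T-vector}. Say that a cap \emph{serves} $i$ if it
isolates $i$ in $\{i,\ldots,n\}$. By averaging, some cap serves at
least a $\theta'$ fraction of any given set of vertices. Choosing caps
greedily, we serve all the vertices with
$O(\log n/\theta')=O(n^{\alpha_k}\log^2n)$ caps. Step~2 of \capcolor,
run with these caps, colors the whole graph.

\end{document}
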